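\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\re}{Re}

\title[Singular series for sums of two squares]{Averages of the singular series for sums of two squares:\\ all moduli and all tuple sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
David, Devin, Nam and Schlitt evaluated the average of the Hardy--Littlewood constant for pairs of sums of two squares in progressions to a prime modulus $q\equiv1\pmod 4$, and bounded the centred sum over $k$-tuples in $[1,h]$ by $h^{k/2+\varepsilon}$. We remove the restriction on the modulus, and we give a formula for $k$-tuples with error $O(h^\varepsilon(h/q)^{k/2-1})$, uniformly for $q\le h$. The exponent is optimal for every even $k\geq4$, with at most one exception. For $q=1$ we obtain an asymptotic for every $k\ge2$, even or odd. The same error term holds for the singular series of the primes.
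\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with averages of the Hardy--Littlewood constants for sums of two squares. For the primes, such averages govern the conjectural distribution in short intervals, by work of Montgomery and Soundararajan \cite{MS}, and the bias of consecutive primes found by Lemke Oliver and Soundararajan \cite{LOS}. For sums of two squares, the constants are due to Connors and Keating \cite{CK} for pairs and to Freiberg, Kurlberg and Rosenzweig \cite{FKR} in general, and their mean values were found in \cite{Smi,FKR}. The finer averages needed to predict a bias were studied by David, Devin, Nam and Schlitt \cite{DDNS}.

We begin with some notation. Let $S_p$ be the closure in $\Z_p$ of the set of sums of two squares, and let $X_p=\mathbf 1_{S_p}/\operatorname{meas}(S_p)$. For $q\ge1$ and distinct integers $d_1,\dots,d_k$, put
\[
\fS_q(\mathbf d)=\prod_p\int_{\Z_p}\prod_{i=1}^kX_p(qn+d_i)\,dn .
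\]
This is the singular series for the pattern $qn+d_1,\dots,qn+d_k$. When $k=1$ we write it as $\rho(d)$, a function of $d$ modulo $q$. With $[k]=\{1,\dots,k\}$, the centred series is
\[
\fS_{q,0}(\mathbf d)=\sum_{I\subseteq[k]}\fS_q\big((d_i)_{i\in I}\big)\prod_{i\notin I}(-\rho(d_i)).
\]
If $q=1$, or if $q\equiv1\pmod4$ is prime, then $\rho=1$ and these are the series $\fS$ and $\fS_0$ of \cite{DDNS}. Let $K=2^{-1/2}\prod_{p\equiv3\,(4)}(1-p^{-2})^{-1/2}$.

Two averages are treated in \cite{DDNS}. Their Theorem 1.2 expands $\sum_{m\equiv v\,(q)}\fS(0,m)e^{-m/H}$ in powers of $\log H$, for a prime $q\equiv1\pmod 4$. For larger sets, their Theorem 3.4 gives the upper bound
\begin{equation}\label{old}
R_k(h):=\sum_{\substack{1\le d_1,\dots,d_k\le h\\ \text{distinct}}}\fS_0(\mathbf d)\ll h^{k/2+\varepsilon},
\end{equation}
and they suggest that an asymptotic as in \cite{MS} should hold. Our first result extends the formula for pairs to every modulus.

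\begin{theorem}\label{pairs}
Fix $q,J\ge1$ and $a,b\in\Z$. Let $\delta=1$ if $a\equiv b\pmod q$, and $\delta=0$ otherwise. There are constants $C,C',c_j,c_j'$, depending on $q,a,b$, such that
\begin{multline*}
\sum_{\substack{m\ge1\\ m\equiv b-a\,(q)}}\fS_q(a,a+m)e^{-m/H}
=\rho(a)\rho(b)\frac Hq-\frac{2\delta\rho(a)}{\pi K}\sqrt{\log H}+C\\
+\sum_{j=1}^Jc_j(\log H)^{1/2-j}+O\big((\log H)^{-1/2-J}\big)
\end{multline*}
and
\[
\frac qh\sum_{\substack{1\le d,d'\le h,\ d\ne d'\\ d\equiv a,\ d'\equiv b\,(q)}}\fS_{q,0}(d,d')
=-\frac{4\delta\rho(a)}{\pi K}\sqrt{\log h}+C'+\sum_{j=1}^Jc'_j(\log h)^{1/2-j}+O\big((\log h)^{-1/2-J}\big).
\]
\end{theorem}

Our main result passes from pairs to tuples of any size. Let $h\ge2$ and $1\le q\le h$ be integers, and let $a_1,\dots,a_k\in[1,q]$ be residues. Let $w_1,\dots,w_k$ be functions on $\Z$, supported in $[1,h]$ and of total variation at most $2$; the basic case is $w_i=\mathbf 1_{[1,h]}$. For $I\subseteq[k]$ put
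\[
R(I)=\sum_{\substack{d_i\equiv a_i\,(q)\ (i\in I)\\ \text{distinct}}}\fS_{q,0}\big((d_i)_{i\in I}\big)\prod_{i\in I}w_i(d_i).
\]

\begin{theorem}\label{main}
We have $R(I)\ll_\varepsilon h^{1+\varepsilon}/q$ if $|I|=2$ or $3$. For $k\ge4$,
\[
R([k])=\sum_\sigma\prod_{I\in\sigma}R(I)+O_{k,\varepsilon}\Big(h^\varepsilon\big(h/q\big)^{k/2-1}\Big),
\]
where $\sigma$ runs over the partitions of $[k]$ into pairs if $k$ is even, and into pairs and one triple if $k$ is odd. The estimates are uniform in $q$, the residues and the weights.
\end{theorem}

For $q=1$ we also evaluate the triple sum. This determines the sum \eqref{old} asymptotically for all $k\geq2$, and shows that the error term above is sharp.

\begin{theorem}\label{asymp}
Let $V=\frac4{\pi K}\sqrt{\log h}$. For fixed $m\ge1$, as $h\to\infty$,
\[
R_{2m}(h)\sim(2m-1)!!\,(-V)^mh^m,\qquad
R_{2m+1}(h)\sim\frac m{\sqrt2}\,(2m+1)!!\,(-V)^{m+1}h^m .
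\]
For even $k\ge4$, the difference $R_k(h)-(k-1)!!\,R_2(h)^{k/2}$ is $O(h^{k/2-1+\varepsilon})$. With at most one exceptional value of $k$, it is also $\Omega\big(h^{k/2-1}(\log h)^{(k+2)/4}\big)$.
\end{theorem}

The proof of Theorem \ref{main} applies without change to the primes, where $X_p=(1-1/p)^{-1}\mathbf 1_{p\nmid n}$, and it improves the known error terms there too. Building on \cite{MV}, Montgomery and Soundararajan \cite{MS} obtained the Gaussian main term with error $O(h^{k/2-1/(7k)+\varepsilon})$. Their method was carried over to progressions by Kuperberg \cite{Kup23} and Leung \cite{Leu}. For odd $k$, the bound $h^{(k-1)/2}(\log h)^{O(1)}$ is due to Kuperberg \cite{Kup25} when $k=3$ and to Bloom and Kuperberg \cite{BK} in general. De la Bret\`eche \cite{Bre} gave an asymptotic for $k=3$.

Theorem \ref{main} comes from a bound for the cumulants $\kappa(I)$. These are defined by $R(I)=\sum_\sigma\prod_{C\in\sigma}\kappa(C)$, where $\sigma$ now runs over all partitions of $I$. Put
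\[
\theta_1=\dots=\theta_4=1,\qquad\theta_5=\frac32,\qquad\theta_k=\frac{k(\theta_{k-1}+3)}{k+8}\quad(k\ge6).
\]
For $k\ge6$, the ratio $\theta_k/k$ is a weighted mean of $\theta_{k-1}/(k-1)$ and $1/3$, so it lies in $[9/28,1/3]$. Also $\theta_k-\theta_{k-1}=3-8\theta_k/k\in[1/3,3/7]$. Hence $\theta_k$ is nondecreasing, and $\theta_k\le k/2-15/14$ for $k\ge6$.

\begin{proposition}\label{cumulants}
For $k\ge2$ we have $\kappa([k])\ll_{k,\varepsilon}h^\varepsilon(h/q)^{\theta_k}$.
\end{proposition}

The decisive case is $\theta_4=1$, for which we use the parametrization of Cayley's cubic surface from the work of Heath-Brown \cite{HB}. We expect the exponent $1$ to be admissible for all $k$, but we prove this only for $k\le4$. In particular, we do not claim that Theorem \ref{main} is sharp for odd $k$. All results are unconditional and concern the singular series only; the conjectures of \cite{DDNS} on consecutive sums of two squares are not proved here.

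The paper is organized as follows. Section \ref{sec-local} collects the local computations, and Theorem \ref{pairs} is proved in Section \ref{sec-pairs}. In Section \ref{sec-frac} we count fractions whose sum vanishes but which have no vanishing subsum. This count gives Proposition \ref{cumulants} and Theorem \ref{main} in Section \ref{sec-main}. Section \ref{sec-triple} treats the triple sum and proves Theorem \ref{asymp}.

Implied constants may depend on $k$ and $\varepsilon$. We write $\den\alpha$ for the denominator of $\alpha$, $c_r(n)$ for the Ramanujan sum, $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. In conditions of summation, $x\sim X$ means $X\le x<2X$.

\section{The singular series in arithmetic progressions}\label{sec-local}

We have $X_p=1$ for $p\equiv1\pmod4$. For $n\ne0$ and $p\equiv 3\pmod 4$,
\begin{equation}\label{Xp}
X_p(n)=\Big(1+\frac1p\Big)\sum_{j\ge0}(-1)^j\mathbf 1_{p^j\mid n},\qquad
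X_2(n)=2\sum_{j\ge0}\mathbf 1_{n\equiv2^j\,(2^{j+2})}.
\end{equation}
As in \cite[Lemma 6.1]{DDNS}, the Fourier coefficient of $X_p$ at a reduced fraction $a/p^j$ is therefore $(-p)^{-j}$ when $p\equiv3\pmod 4$. For $X_2$ it is $0$ if $j=1$, and $2^{1-j}e(-a/4)$ if $j\ge2$. Thus, for $m\neq0$,
\begin{equation}\label{two}
\begin{split}
\int X_p(n)X_p(n+m)\,dn&=\sum_{j\ge0}\frac{c_{p^j}(m)}{p^{2j}}=(1-p^{-2})\sum_{p^j\mid m}p^{-j},\\
\int X_2(n)X_2(n+m)\,dn&=1+\sum_{j\ge2}4^{1-j}c_{2^j}(m).
\end{split}
\end{equation}
The first integral equals $(1+1/p)(1-|m|_p/p)$. The second equals $2-3|m|_2$ for even $m$. We also need
\begin{equation}\label{euler}
\prod_{p\equiv3\,(4)}(1+p^{-1-s})\sim\frac1{K\sqrt{\pi s}}\qquad(s\to0^+).
\end{equation}
This holds because the square of the product is
\[
(1-2^{-1-s})\frac{\zeta(1+s)}{L(1+s,\chi_4)}\prod_{p\equiv3\,(4)}(1-p^{-2-2s}).
\]

Now let $q,h,a_i$ be as in Theorem \ref{main}. By \eqref{Xp}, the Fourier coefficients of $n\mapsto X_p(qn+a_i)$ at fractions of denominator $p^j$ are at most $4p^{-j}$ in modulus. The constant coefficient is $1$ if $p\nmid q$. For $\alpha\in\Q/\Z$, let $\gamma_i(\alpha)$ be the product of these coefficients at the $p$-components of $\alpha$, so that $\gamma_i(0)=\rho(a_i)$. Put
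\[
P=h^{3k},\qquad Y_i(n)=\sum_{1<\den\alpha\le P}\gamma_i(\alpha)e(\alpha n),\qquad Y_B=\prod_{i\in B}Y_i .
\]
We write $\E$ for the mean of a periodic function.

\begin{lem}\label{trunc}
\textup{(i)} If $I\subseteq[k]$ and the integers $d_i=a_i+qm_i\in[1,h]$, $i\in I$, are distinct, then
\[
\fS_{q,0}\big((d_i)_{i\in I}\big)=\E_n\prod_{i\in I}Y_i(n+m_i)+O(h^{\varepsilon-k}).
\]
\textup{(ii)} For $\emptyset\ne B\subseteq[k]$, the Fourier coefficients of $Y_B$ satisfy $\widehat Y_B(\alpha)\ll h^\varepsilon/\den\alpha$. They vanish if $\den\alpha>P^k$.
\end{lem}

\begin{proof}
(i) Let $A(\mathbf r)$ be the sum of $\prod_i\gamma_i(\alpha_i)e(\alpha_im_i)$ over all tuples with $\den\alpha_i=r_i$ and $\sum\alpha_i=0$ in $\Q/\Z$. It is a product of local sums. A local sum whose denominators have least common multiple $p^j$ contains at most $p^{-j}$ times their product many terms, so it is $O(p^{-j})$.

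Suppose that $j=1$ and $p\nmid\Delta:=2q\prod_{i<i'}(d_i-d_{i'})$. The local sum is then zero, or the mean of a product of at least two functions of the form $O(1/p)\,c_p(qn+d_i)$. For each $n$, at most one of these Ramanujan sums differs from $-1$, so the mean is $O(p^{-2})$. It follows that
\[
\sum_{\mathbf r}|A(\mathbf r)|\operatorname{lcm}(\mathbf r)^{1/3}\ll\prod_{p\mid\Delta}O(1)\ll h^\varepsilon .
\]
The partial Fourier sums of each local function converge boundedly almost everywhere, so $\fS_q=\sum_{\mathbf r}A(\mathbf r)$. Centring removes the terms with some $r_i=1$. The terms with some $r_i>P$ contribute $O(h^\varepsilon P^{-1/3})$.

(ii) For any two fractions we can write
\begin{equation}\label{param}
\den\alpha=utr,\qquad\den\alpha'=utr',\qquad\den(\alpha+\alpha')=trr',\qquad(r,r')=1 .
\end{equation}
Given $\alpha+\alpha'$ and $u,t,r,r'$, there are at most $ut$ choices of $\alpha$ modulo $1$. Hence, for fixed $\alpha+\alpha'$ and denominators at most $P^k$, the sum of $1/(\den\alpha\den\alpha')$ is $O(h^\varepsilon/\den(\alpha+\alpha'))$. Since $\gamma_i(\alpha)\ll h^\varepsilon/\den\alpha$ for $\den\alpha\le P$, induction on $|B|$ gives the claim.
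\end{proof}

\section{Proof of Theorem \ref{pairs}}\label{sec-pairs}

We use the Selberg--Delange method, as in \cite[Section 5]{DDNS}. The additional work is at the primes $p\mid2q$. For these, put
\[
f_p(m)=\mathbf 1_{m\in b-a+q\Z_p}\int X_p(qn+a)X_p(qn+a+m)\,dn .
\]
As $X_p$ is locally constant away from $0$, so is $f_p$. Near $m=0$ the integral is constant if $a\notin q\Z_p$. Otherwise it is a constant plus a multiple of $\int X_p(n)X_p(n+m)\,dn$. By \eqref{two}, $f_p$ is thus a finite linear combination of $|m|_p$ and of functions $\mathbf 1_{p^j\mid m}\chi_p(m/p^j)$. Here $\chi_p$ is a primitive character whose conductor is a power of $p$, possibly $1$.

Let $D(s)=\sum\fS_q(a,a+m)m^{-s}$, summed over $m\ge1$ with $m\equiv b-a\pmod q$. Using \eqref{two} at the other primes, we see that $D(s)$ is a finite linear combination of functions
\begin{equation}\label{pieces}
r^{-s}L(s,\chi)\prod_{\substack{p\equiv3\,(4)\\p\nmid q}}\big(1-\chi(p)p^{-1-s}\big)^{-1}\prod_{p\in\mathcal T}\frac{1-\chi(p)p^{-s}}{1-\chi(p)p^{-1-s}} .
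\end{equation}
Here $r$ is a positive integer, $\chi=\prod\chi_p$, and $\mathcal T$ is the set of primes at which $|m|_p$ was chosen.

The square of the infinite product is $L(1+s,\chi)/L(1+s,\chi\chi_4)$ times an Euler product converging absolutely for $\re s>-1/2$. So $D$ continues to a region $\re s>-c/\log(2+|s|)$, slit along the negative axis, and is $O(|s|^{2/3})$ there for large $|s|$. Its only pole is at $s=1$, with residue $\prod_{p\mid 2q}\int f_p=\rho(a)\rho(b)/q$. Near $0$ we have $D(s)=s^{-1/2}D_1(s)+D_2(s)$, with $D_1$ and $D_2$ holomorphic.

A term \eqref{pieces} contributes to $D_1(0)$ only if $\chi=1$ and $\mathcal T=\emptyset$. The corresponding product of local functions takes the value $1$ at $m=0$, while all the other products vanish there. Moreover
\[
\prod_{p\mid2q}f_p(0)=2\delta\rho(a)\prod_{p\mid q,\ p\equiv3\,(4)}(1+1/p).
\]
With \eqref{euler} and $\zeta(0)=-1/2$, this gives $D_1(0)=-\delta\rho(a)/(K\sqrt\pi)$.

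We now move the contour in $\frac1{2\pi i}\int_{(2)}D(s)\Gamma(s)H^s\,ds$ into the slit region. By Hankel's formula, each term $s^{-z}$ in the expansion of $D(s)\Gamma(s)$ at $0$ contributes $(\log H)^{z-1}/\Gamma(z)$; see \cite[Chapter II.5]{Ten}. This is the first formula.

For the second, let $m\ge1$ with $m\equiv b-a\pmod q$. The number of pairs in the sum with $d'-d=m$ is exactly $(h'-m)_+/q$, where $h'=h+O(q)$ does not depend on $m$. We apply the same argument to $D(s)-\rho(a)\rho(b)\sum_{m\equiv b-a}m^{-s}$, which has no pole at $1$, with the kernel $h'^{\,s+1}/(s(s+1))$. The pairs with $d'<d$ are treated by exchanging $a$ and $b$. \qed

\section{Sums of fractions with no vanishing subsum}\label{sec-frac}

In this section $T\ge2$ and $H>0$. All numerators and denominators, as well as $H$ and $1/H$, are bounded by a fixed power of $T$. We write $A\lesssim B$ for $A\ll T^\varepsilon B$, so that dyadic decompositions and choices of divisors cost a factor $\lesssim1$. For a nonzero reduced fraction $\alpha=a/r$, put
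\[
f(\alpha)=\max(1,H|\alpha|),\qquad Q(\alpha)=rf(\alpha)\ge H,\qquad
W(\alpha)=W_H(\alpha)=\frac H{Q(\alpha)}=\min\Big(\frac1{|a|},\frac Hr\Big).
\]
Call $\boldsymbol\alpha\in\Q^k$ \emph{nondegenerate} if $\sum\alpha_i=0$ and no proper nonempty subsum vanishes. Let $N_k(H)$ be the sum of $\prod W(\alpha_i)$ over the nondegenerate tuples.

\begin{proposition}\label{fractions}
For $k\ge2$ and $H\ge1$, we have $N_k(H)\lesssim H^{\theta_k}$.
\end{proposition}

We use relative greatest common divisors, as in \cite{BK}. For $\emptyset\ne I\subseteq[k]$, let $g_I$ be the product of $p$ over the prime powers $p^j$ for which $\{i:p^j\mid\den\alpha_i\}=I$. Then $\den\alpha_i=\prod_{I\ni i}g_I$, and $(g_I,g_J)=1$ unless one of $I,J$ contains the other. If $\sum\alpha_i=0$, then $g_{\{i\}}=1$ for all $i$.

\subsection{Merging two fractions}
The next lemma is a form of the spacing argument in \cite[Section 2.2]{BK}.

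\begin{lem}\label{spacing}
Let $\gamma\in\Q$, and let $d,d'$ be positive integers. Consider the $\alpha\in\Q$ such that $ud\alpha$ and $ud'(\gamma-\alpha)$ are integers for some positive integer $u\le U$. Any two of them differ by at least $1/(U^2\gcd(d,d'))$.
\end{lem}

\begin{proof}
If $\alpha_1,\alpha_2$ correspond to $u_1,u_2$, then $u_1u_2(\alpha_1-\alpha_2)$ becomes an integer on multiplication by either $d$ or $d'$.
\end{proof}

Put $M(\alpha,\alpha')=Q(\alpha)Q(\alpha')/Q(\alpha+\alpha')$.

\begin{lem}\label{merge}
For $k\ge3$, the tuples with $M(\alpha_i,\alpha_j)\ge M_0$ for some $i\ne j$ contribute $\lesssim(1+H/M_0)N_{k-1}(H)$ to $N_k(H)$.
\end{lem}

\begin{proof}
Call the two fractions $\alpha,\alpha'$, with $|\alpha|\le|\alpha'|$. Replacing them by $\gamma=\alpha+\alpha'$ leaves a nondegenerate tuple, which we fix. We also fix $t,r,r'$ in \eqref{param}, and dyadic ranges $u\sim U$ and $M(\alpha,\alpha')\sim M$.

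Since $f(\gamma)\le2f(\alpha')$, we have $M\gg U^2tf(\alpha)$, and so $|\alpha|\ll M/(HU^2t)$. Lemma \ref{spacing}, with $d=tr$ and $d'=tr'$, leaves $O(1+M/H)$ values of $\alpha$. For each of them $W(\alpha)W(\alpha')\ll W(\gamma)H/M$.
\end{proof}

From $W(a/r)^2\le H/(|a|r)$ we get $N_2(H)\lesssim H$. If $k=3$ and $Q(\alpha_3)$ is the least of the $Q(\alpha_i)$, then $M(\alpha_1,\alpha_2)\ge H$. So Lemma \ref{merge} gives $N_3(H)\lesssim H$. These two bounds also hold for $H<1$.

\subsection{Four fractions}
We need the following result of Heath-Brown \cite[Lemma 6]{HB}. If $\mathbf v\in\Z^3$ is primitive, the number of primitive $\mathbf x\in\Z^3$ with $\mathbf v\cdot\mathbf x=0$ and $|x_i|\le B_i$ is
\begin{equation}\label{HBlemma}
\ll1+\frac{B_1B_2B_3}{\max_i|v_i|B_i}.
\end{equation}
Write $z_{ij}=g_{\{i,j\}}$. These six integers are pairwise coprime. Let $N_4^*(H)$ be the part of $N_4(H)$ in which $g_I=1$ whenever $|I|\ge3$. We first show that
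\begin{equation}\label{pure}
N_4^*(H)\lesssim H,
\end{equation}
including when $H<1$.

Here $\alpha_i=a_i/\prod_{j\ne i}z_{ij}$, where $a_i$ now denotes the numerator. Since $\alpha_1+\alpha_2=-\alpha_3-\alpha_4$, we have
\[
\alpha_1+\alpha_2=\frac v{z_{13}z_{14}z_{23}z_{24}},\qquad\text{and similarly}\qquad
\alpha_1+\alpha_3=\frac{v'}{z_{12}z_{14}z_{23}z_{34}},
\]
with nonzero integers $v,v'$. In particular $M(\alpha_i,\alpha_j)\ge z_{ij}^2/2$. By Lemma \ref{merge}, the tuples with some $z_{ij}^2\ge H$ contribute $\lesssim H$. We may therefore assume that $z_{14}z_{23}<H$.

The definition of $v$, and the identity $(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)=\alpha_2\alpha_3-\alpha_1\alpha_4$, give
\begin{gather}
a_1z_{23}z_{24}+a_2z_{14}z_{13}=vz_{12},\qquad a_3z_{14}z_{24}+a_4z_{23}z_{13}=-vz_{34},\label{lin}\\
vv'=a_2a_3z_{14}^2-a_1a_4z_{23}^2 .\label{quad}
\end{gather}
These are the relations of \cite[Section 2]{HB}. Restrict to $|a_i|\sim A_i$ and $z_{ij}\sim Z_{ij}$, and fix $a_1,\dots,a_4,z_{14},z_{23}$. By \eqref{quad} there are $\lesssim1$ choices for $v$. By \eqref{HBlemma} and the first equation of \eqref{lin}, there are then
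\[
\ll1+\gcd(a_1z_{23},a_2z_{14})\frac{Z_{12}Z_{13}}{A_1Z_{23}}
\]
choices for $(z_{12},z_{13},z_{24})$. The second equation determines $z_{34}$.

The gcd is $\lesssim1$ on average, by the divisor bound and the estimate $\sum_{m\le B,\,n\le B'}\gcd(m,n)\ll BB'\log 2B$. The number of tuples is thus
\[
\lesssim A_1A_2A_3A_4\Big(Z_{14}Z_{23}+\frac{Z_{12}Z_{13}Z_{14}}{A_1}\Big).
\]
Each has weight $\ll(A_2A_3A_4)^{-1}\min\big(1/A_1,\,H/(Z_{12}Z_{13}Z_{14})\big)$. The total is $\lesssim Z_{14}Z_{23}+H$, which proves \eqref{pure}.

In the general case put $y_i=g_{[4]\setminus\{i\}}$ and $s=g_{[4]}y_1y_2y_3y_4$. Then $s\alpha_i=a_iy_i/\prod_{j\ne i}z_{ij}$ is in lowest terms, so $s\boldsymbol\alpha$ is of the type just considered. Also $W_H(\alpha_i)=y_iW_{H/s}(s\alpha_i)$. Restrict $g_{[4]}\sim G$ and the $y_i$ to dyadic ranges, so that $s\asymp S$. Given $s\boldsymbol\alpha$, there are $\lesssim1$ choices for the $y_i$, which divide its numerators, and $O(G)$ choices for $g_{[4]}$. The contribution is therefore $\lesssim S\,N_4^*(H/S)\lesssim H$. Hence $N_4(H)\lesssim H$.

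\subsection{Five or more fractions}
We argue by induction on $k\geq5$. Put $\ell=\log H\ge0$, and restrict every $g_I$ and every $f(\alpha_i)$ to a dyadic range. We treat the real place like the primes, by setting
\[
\omega_I=\log g_I+\operatorname{meas}\big\{v>0:\{i:\log f(\alpha_i)>v\}=I\big\}.
\]
Then $\sum_{I\ni i}\omega_I=\log Q(\alpha_i)\ge\ell$, and $\omega_{\{i\}}\le\log k$. After changes of size $O(1)$, we may assume that the $\omega_I\ge0$ are fixed, that they vanish on singletons, and that $\sum_{I\ni i}\omega_I\ge\ell$ for all $i$. From now on $|I|\geq2$.

Since $\alpha_i+\alpha_j$ is minus the sum of the other fractions, $\log Q(\alpha_i+\alpha_j)$ is at most $O(1)$ plus the sum of $\omega_I$ over the $I$ meeting both $\{i,j\}$ and its complement. Hence
\begin{equation}\label{xij}
\log M(\alpha_i,\alpha_j)\ge x_{ij}-O(1),\qquad x_{ij}:=\omega_{\{i,j\}}+\sum_{I\supseteq\{i,j\}}\omega_I .
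\end{equation}
For each $j$ we have $\sum_{i\ne j}x_{ij}\ge2\ell$. If $k=5$, then some $x_{ij}\ge\ell/2$, and Lemma \ref{merge} gives $N_5(H)\lesssim H^{3/2}$.

Let $k\ge6$, and put $y=8\theta_k/k-2\in[4/7,2/3]$. Then
\[
\theta_k=\theta_{k-1}+1-y=k(2+y)/8 .
\]
If some $x_{ij}\ge y\ell$, Lemma \ref{merge} gives the required bound. Assume from now on that all $x_{ij}\le y\ell$.

Given an ordering of $[k]$ and $j\in I$, let $\xi_{I,j}$ be $1$ if $j$ is the last element of $I$, $-1$ if it is the first, and $0$ otherwise. Put $b_j=\sum_{I\ni j}\omega_I(1+\xi_{I,j})$. We claim that, for any ordering, our tuples contribute
\begin{equation}\label{order}
\lesssim\exp\Big(\sum_j(\ell-b_j)_+\Big).
\end{equation}

We may take the natural ordering, and choose $\alpha_k,\alpha_{k-1},\dots,\alpha_2$ in turn; then $\alpha_1$ is determined. When we reach $\alpha_j$, the $g_I$ with $\max I>j$ divide known integers, so we may fix them. Put
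\[
u=\prod_{\max I=j}g_I,\qquad d=\prod_{I\ni j,\ \max I>j}g_I,\qquad d'=\prod_{\min I<j<\max I}g_I .
\]
Then $\den\alpha_j=ud$, and the denominator of $\alpha_j+\dots+\alpha_k=-\alpha_1-\dots-\alpha_{j-1}$ divides $ud'$. Also $\gcd(d,d')$ is the product of the $g_I$ with $I\ni j$ and $\xi_{I,j}=0$. Finally, $\alpha_j$ lies in a known interval of length $O(F/H)$, where $F=\min(f(\alpha_j),\max_{i<j}f(\alpha_i))$.

We have $\log(u^2\gcd(d,d')F)\le b_j+O(1)$, so Lemma \ref{spacing} leaves $O(1+e^{b_j-\ell})$ choices for $\alpha_j$. Since $\sum_jb_j=\sum_I|I|\omega_I$, every tuple has weight $\asymp\prod_je^{\ell-b_j}$. Multiplying these estimates proves \eqref{order}.

It remains to show that, for a uniformly random ordering and each $j$,
\begin{equation}\label{random}
\E(\ell-b_j)_+\le\ell(2+y)/8,
\end{equation}
since then some ordering makes \eqref{order} at most $H^{\theta_k}$. We may decrease the $\omega_I$ and rescale, so that $\sum_{I\ni j}\omega_I=\ell=1$. Reversing the ordering changes the sign of each $\xi_{I,j}$, so the left side of \eqref{random} is $\frac12\E|\sum_{I\ni j}\omega_I\xi_{I,j}|$.

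Write $\xi_i=\xi_{\{i,j\},j}$. If $I=\{i,i',j\}$, then $\xi_{I,j}=(\xi_i+\xi_{i'})/2$. If $|I|\ge4$, then $\E|\xi_{I,j}|\le1/2$. So the left side of \eqref{random} is at most
\[
\frac12\,\E\Big|\sum_ip_i\xi_i\Big|+\frac14\Big(1-\sum_ip_i\Big)
\]
for some $p_i$ with $0\le p_i\le x_{ij}/2\le y/2$ and $\sum p_i\le1$. This is a convex function on a polytope, and it suffices to evaluate it at the vertices.

Among any $n$ given indices, the number preceding $j$ is uniform on $\{0,\dots,n\}$. At the vertices with $0,1,2,3$ coordinates equal to $y/2$ and the others zero, the values are therefore
\[
\frac14,\qquad\frac14+\frac y8,\qquad\frac14+\frac y{12},\qquad\frac14+\frac y8 .
\]
The remaining vertices have nonzero coordinates $y/2,y/2,y/2,1-3y/2$, and the value there is $(1+y)/5$. As $y\le2/3$, all these values are at most $(2+y)/8$. This proves \eqref{random}, and with it Proposition \ref{fractions}. \qed

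\section{Proof of Theorem \ref{main}}\label{sec-main}

We first prove Proposition \ref{cumulants}. Put $H=h/q$ and $T=h$. By Lemma \ref{trunc}(i), we may replace $\fS_{q,0}$ by $\E_n\prod Y_i(n+m_i)$ in every $R(I)$. Indeed, $\kappa([k])$ is a linear combination of products $\prod_{I\in\sigma}R(I)$ over partitions $\sigma$, and $R(I)\ll h^{|I|+\varepsilon}$, so it changes by $O(h^\varepsilon)$.

\subsection{Removing the distinctness condition}
For a nonempty $B\subseteq[k]$, put
\[
Z_B(n)=\sum_mY_B(n+m)\prod_{i\in B}w_i(a_i+qm)
\]
if the $a_i$ with $i\in B$ are all equal, and $Z_B=0$ otherwise. Inclusion--exclusion over the partitions $\pi$ of $I$, as in \cite{MS}, gives
\[
R(I)=\sum_\pi\mu(\pi)\,\E\prod_{B\in\pi}Z_B,\qquad\mu(\pi)=\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)! .
\]
Expand each moment in joint cumulants. Since $\mu(\pi)$ is a product over blocks, comparison with the definition of $\kappa$ shows that
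\[
\kappa(I)=\sum_\pi\mu(\pi)\cum(Z_B:B\in\pi).
\]
As $\theta_r$ is nondecreasing, it is enough to prove, for any $r\le k$ of these functions, that
\begin{equation}\label{goal}
\cum(Z_1,\dots,Z_r)\lesssim H^{\theta_r}.
\end{equation}

\subsection{The main estimate}
The case $r=1$ follows from Lemma \ref{trunc}(ii), so let $r\ge2$. We regard $Z_B(\lfloor t\rfloor)$ as a periodic function of a real variable $t$. This does not change the joint moments, and it places the frequencies in the torsion-free group $\Q$. By Lemma \ref{trunc}(ii) and partial summation, the Fourier coefficient at $\alpha\ne0$ is
\[
\lesssim\frac1{\den\alpha}\min\Big(H,\frac1{|\sin\pi\alpha|}\Big)\frac{|\sin\pi\alpha|}{|\alpha|}\ll W(\alpha),
\]
and it vanishes if $\den\alpha>P^k$.

The constant terms do not affect the cumulant. We may also discard the frequencies with $|\alpha|>P'$, where $P'$ is a sufficiently large power of $h$. Indeed, the discarded part has $L^2$ norm $\lesssim P'^{-1/2}$, while the functions and their truncations are bounded by $h^{O(1)}\log P'$. By multilinearity, it now suffices to bound the sum of $\prod W(\alpha_i)$ over the tuples with $\cum(e(\alpha_1t),\dots,e(\alpha_rt))\ne0$.

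Fix such a tuple. Write $\alpha_A=\sum_{i\in A}\alpha_i$ and $\mathcal Z=\{C\subseteq[r]:\alpha_C=0\}$. The joint moments of the $e(\alpha_it)$ are $\mathbf 1_{\mathcal Z}(C)$, so $[r]\in\mathcal Z$.

Let $A$ be a proper nonempty subset of $[r]$. If $A\cap C\in\mathcal Z$ for every $C\in\mathcal Z$, then $\mathbf 1_{\mathcal Z}(C)=\mathbf 1_{\mathcal Z}(C\cap A)\mathbf 1_{\mathcal Z}(C\setminus A)$ for all $C$. The moments would then be those of two independent families, and the cumulant would vanish. Hence, for each such $A$, the linear form
\[
L_A(\mathbf t)=\sum_{C\in\mathcal Z}t_C\,\alpha_{A\cap C}
\]
is not identically zero. The product of these forms has degree less than $2^r$, so it is nonzero at some point with integer coordinates $1\le t_C\le2^r$.

Put $n_i=\sum_{C\in\mathcal Z,\,C\ni i}t_C\in[1,4^r]$. Then $\sum_{i}n_i\alpha_i=0$, while $\sum_{i\in A}n_i\alpha_i=L_A(\mathbf t)\ne0$ for proper nonempty $A$. Thus $(n_i\alpha_i)_i$ is nondegenerate. There are $O(1)$ possible vectors $(n_i)$, and $W(\alpha)\le nW(n\alpha)$. So our sum is $O(N_r(H))$, and Proposition \ref{fractions} gives \eqref{goal}. This proves Proposition \ref{cumulants}.

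\subsection{Completing the proof}
We have $\kappa(\{i\})=0$, so $\kappa(I)=R(I)$ for $|I|=2,3$. In the expansion of $R([k])$ in cumulants, a block of size $r$ saves a factor $H^{r/2-\theta_r}$ against $H^{k/2}$, and
\begin{equation}\label{savings}
\tfrac r2-\theta_r=0,\ \tfrac12,\ 1,\ 1\quad(r=2,3,4,5),\qquad\tfrac r2-\theta_r\ge\tfrac{15}{14}\quad(r\ge6).
\end{equation}
The only partitions which save less than $H$ are those in the statement of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{asymp}}\label{sec-triple}

From now on $q=1$, $w_i=\mathbf 1_{[1,h]}$ and $\ell=\log h$. The theorem will follow quickly from the next result.

\begin{proposition}\label{triple}
As $h\to\infty$, we have $R_3(h)\sim\dfrac{24\sqrt2}{\pi^2K^2}\,h\log h$.
\end{proposition}

\subsection{The singular series for triples}
Let $\lambda$ be completely multiplicative, with $\lambda(p)=-1$ for $p\equiv3\pmod4$ and $\lambda(p)=0$ otherwise. Let $\beta$ be multiplicative, with
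\[
\beta(p^j)=\frac{1+p^{-1}}{1+p^{-3}}\,p^{-2j}\quad(p\equiv3\ (4),\ j\ge1),\qquad\beta(2^j)=4^{1-j}\quad(j\ge2),
\]
and $\beta=0$ at the other prime powers. Put $G=\prod_{p\equiv3\,(4)}(1+p^{-3})$, so that $G\sum_g\lambda(g)g^{-3}=1$. We have $n^2\beta(n)\ll\log\log8n$. The standard upper bound for nonnegative multiplicative functions \cite[Chapter III.3]{Ten} gives
\begin{equation}\label{means}
\sum_{n\sim U}n\beta(n)\ll\frac1{\sqrt{\log2U}},\qquad
\sum_{n\sim U}n\beta(n)2^{\omega(n)}\sum_{d\mid n}d^{-1/2}\ll1,\qquad
\sum_{g\le h}\frac{|\lambda(g)|}g\ll\sqrt\ell .
\end{equation}

Let $\mathbf m=(d_2-d_3,d_3-d_1,d_1-d_2)$. A dash on a sum means that $x,y,z$ are pairwise coprime. We claim that
\begin{equation}\label{three}
\frac{\fS(\mathbf d)+\fS(-\mathbf d)}2=G\sum_{g\mid\mathbf m}\frac{\lambda(g)}g\sideset{}{'}\sum_{x,y,z}\beta(xyz)\,c_x\Big(\frac{m_1}g\Big)c_y\Big(\frac{m_2}g\Big)c_z\Big(\frac{m_3}g\Big).
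\end{equation}
For $p\equiv3\pmod4$, expand the three factors $X_p(n+d_i)$ by \eqref{Xp}, and group the terms by the least exponent $t$. By inclusion--exclusion and \eqref{two}, the terms with $t=0$ give
\[
1+p^{-3}+\Big(1+\frac1p\Big)\sum_{i=1}^3\sum_{j\ge1}p^{-2j}c_{p^j}(m_i).
\]
For general $t$ they give $(-p)^{-t}\mathbf 1_{p^t\mid\mathbf m}$ times the same expression at $\mathbf m/p^t$. In particular, these local factors are even in $\mathbf d$. The function $X_2-1$ is odd almost everywhere, so its triple correlation cancels between $\mathbf d$ and $-\mathbf d$. This leaves the factor $1+\sum_i\sum_{j\ge2}4^{1-j}c_{2^j}(m_i)$ at $2$, and \eqref{three} follows. Integrating each local identity over $d_1$, we also get
\begin{equation}\label{three-two}
\fS(0,m)=G\sum_{g\mid m}\frac{\lambda(g)}{g^2}\sum_z\beta(z)c_z(m/g).
\end{equation}

For $t>0$ put $F_n(t)=\sum_{m\ne0}c_n(m)(t-|m|)_+$, and
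\begin{align*}
D_{x,y,z}(t)&=\sum_{\substack{m_1+m_2+m_3=0\\ m_1m_2m_3\ne0}}c_x(m_1)c_y(m_2)c_z(m_3)\big(t-\max_i|m_i|\big)_+,\\
\mathcal C(t)&=\sideset{}{'}\sum_{x,y,z}\beta(xyz)D_{x,y,z}(t)-3t\sum_z\beta(z)F_z(t)+2t^3 .
\end{align*}
Let $T_j$ be the sum of $\fS$ over $j$-tuples of distinct integers in $[1,h]$. Then $R_3(h)=T_3-3(h-2)T_2+2h(h-1)(h-2)$, and $T_2=h^2+O(h\sqrt\ell)$ by Theorem \ref{pairs}. So \eqref{three} and \eqref{three-two} give
\begin{equation}\label{conv}
R_3(h)=G\sum_g\lambda(g)\,\mathcal C(h/g)+O(h\sqrt\ell).
\end{equation}

For $t\le1$ we have $\mathcal C(t)=2t^3$, so the terms $g>h$ contribute $O(h)$. The functions $D_{x,y,z}$ and $F_z$ are linear between consecutive integers. Since $|c_z(m)|\le\gcd(z,m)$, the slope of $F_z$ at $t$ is $O(t\tau(z))$. Hence, for $t\ge1$, $\mathcal C(t)$ differs by $O(t)$ from the linear interpolation of its values at integers.

For an integer $N\geq1$, consider the symmetric matrices $A_x=(c_x(d-d'))_{1\le d,d'\le N}$ and $\widetilde A_x=A_x-\phi(x)\mathrm{Id}$. For pairwise coprime $x,y,z$,
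\[
D_{x,y,z}(N)=\tr(\widetilde A_x\widetilde A_y\widetilde A_z)=\tr(A_xA_y\widetilde A_z)-\phi(x)F_{yz}(N)-\phi(y)F_{xz}(N).
\]
Split into ranges $x\sim X$, $y\sim Y$, $z\sim Z$, where $X,Y,Z$ are powers of $2$, and use symmetry to arrange that $X\le Y\le Z$. The terms of $\mathcal C(N)$ with all variables equal to $1$, together with $2N^3$, add up to $2N$. For $x=y=1<z$ we have $\tr(A_1^2\widetilde A_z)=NF_z(N)$, and these traces cancel the rest of the second sum in $\mathcal C(N)$. Therefore
\begin{equation}\label{split}
\mathcal C(N)=\mathcal M(N)+O\Big(N+\sum_{X\le Y\le Z,\ Y\ge2}|E(X,Y,Z)|\Big),
\end{equation}
where
\begin{align*}
E(X,Y,Z)&=\sideset{}{'}\sum_{x\sim X,\,y\sim Y,\,z\sim Z}\beta(xyz)\tr(A_xA_y\widetilde A_z),\\
\mathcal M(t)&=-\sideset{}{'}\sum_{x,y,z}\nu(x,y,z)\beta(xyz)\phi(x)F_{yz}(t).
\end{align*}
The multiplicity $\nu$ lies in $[0,6]$. It equals $6$ if $z\ge2\max(x,y)$, and it equals $0$ if $2z\le\max(x,y)$ or $z=1$.

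\subsection{The error term}
\begin{lem}\label{error}
The error term in \eqref{split} is $O(N(\log\log8N)^3)$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. We have $A_x=\sum_{\den\xi=x}v_\xi v_\xi^*$, where $\xi\in\Q/\Z$ and $v_\xi=(e(d\xi))_{d\le N}$. Also $|v_\xi^*v_{\xi'}|\le\Phi(\xi-\xi')$, where $\Phi(\alpha)=\min(N,\|\alpha\|^{-1})$. We give two bounds for $E=E(X,Y,Z)$.

Fix $\xi_1,\xi_2$ with denominators $x,y$. The fractions $\xi_3$ with denominator $z\sim Z$ coprime to $xy$ are at distance $\gg Z^{-2}$ from one another and from $\xi_1,\xi_2$. Comparison with an integral gives $\sum_{\xi_3}\Phi(\xi_3-\xi_i)^{5/4}\ll Z^2N^{1/4}$ for $i=1,2$. The smaller of $\Phi(\xi_3-\xi_1)$ and $\Phi(\xi_3-\xi_2)$ is at most $2\Phi(\xi_1-\xi_2)$, so
\[
\sum_{\xi_3}\Phi(\xi_3-\xi_1)\Phi(\xi_3-\xi_2)+\sum_{z\sim Z}\phi(z)\Phi(\xi_1-\xi_2)\ll Z^2N^{1/4}\Phi(\xi_1-\xi_2)^{3/4}.
\]
The trace contains one more factor $\Phi(\xi_1-\xi_2)$. As $\xi_1-\xi_2$ runs over the fractions of denominator $xy>1$, the sum of $\Phi^{7/4}$ is $O(xy\min(xy,N)^{3/4})$. With \eqref{means}, we obtain
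\begin{equation}\label{E1}
E\ll N\min\Big(1,\frac{XY}N\Big)^{3/4}\frac{\log\log8Z}{\sqrt{\log2X\,\log2Y}} .
\end{equation}

For the second bound, write $E=\sum_d\mu(d)\tr(P_dC_d)$, with
\[
P_d=\sum_{\substack{x\sim X,\,y\sim Y\\(x,y)=1,\ d\mid xy}}\beta(xy)A_xA_y,\qquad C_d=\sum_{z\sim Z,\ d\mid z}\beta(z)\widetilde A_z .
\]
By the large sieve, the matrix with columns $v_\xi$, $\den\xi\sim X$, has squared operator norm $O(N+X^2)$. Apply this on both sides of $P_d$, and use $\sum_{\den\alpha=xy}\Phi(\alpha)^2\ll xyN$. In the Hilbert--Schmidt norm, this gives
\begin{align*}
\sum_d\|P_d\|^2&\ll(N+X^2)(N+Y^2)\sum_{x,y}\tau(xy)\beta(xy)^2xyN\\
&\ll N\Big(1+\frac N{X^2}\Big)\Big(1+\frac N{Y^2}\Big)(\log 2Z)^{O(1)}.
\end{align*}
The matrices $C_d$ have zero diagonal, so
\[
\sum_d\|C_d\|^2\le N\sum_{0<|m|<N}\Big(\sum_{z\sim Z}\tau(z)\beta(z)\gcd(z,m)\Big)^2\ll\frac{N^2}{Z^2}(\log NZ)^{O(1)} .
\]
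By the Cauchy--Schwarz inequality,
\begin{equation}\label{E2}
E\ll N\Big(\frac{\sqrt N}Z+\frac N{XZ}\Big)\Big(1+\frac{\sqrt N}Y\Big)(\log NZ)^{O(1)} .
\end{equation}

Let $L$ be a large fixed power of $\log N$. The ranges with $Z>N^3$ contribute $O(N)$, by \eqref{E2}. Among the others, those with $XY\le N/L$ contribute $O(N)$, by \eqref{E1}. If $XY>N/L$ and $XZ\ge NL^2$, then $Y>\sqrt{N/L}$ and $Z\ge L\sqrt N$, so \eqref{E2} again gives a total of $O(N)$.

There remain the ranges with $N/L<XY\le XZ<NL^2$. For each $X$ there are $O((\log L)^2)$ of them, and $\log Y\gg\log N$. Summing \eqref{E1} over the $O(\log N)$ values of $X$ gives $O(N(\log\log N)^3)$.
\end{proof}

The function $\mathcal M$ is linear between integers and vanishes for $t\le1$. So \eqref{conv}, Lemma \ref{error} and \eqref{means} yield
\begin{equation}\label{reduced}
R_3(h)=G\sum_g\lambda(g)\mathcal M(h/g)+O\big(h\sqrt\ell(\log\ell)^3\big).
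\end{equation}

\subsection{The main term}
We sum over $g$ first. Put
\[
\psi(u)=u-\frac{F_1(u)}u=-\frac1{2\pi i}\int_{(1/2)}\frac{2\zeta(s)u^s}{s(s+1)}\,ds,\qquad
\Psi(u)=\sum_g\frac{\lambda(g)}g\,\psi(u/g).
\]
For $u\le1$ we have $\psi(u)=u$, and so $\Psi(u)\ll u$. The Mellin integral for $\Psi$ has the extra factor $\prod_{p\equiv3\,(4)}(1+p^{-1-s})^{-1}$. Thus \eqref{euler} and the contour argument of Section \ref{sec-pairs} give $\Psi(u)\sim K/\sqrt{\log u}$ as $u\to\infty$. In particular, for all $u>0$ and $d\ge1$,
\begin{equation}\label{Psi}
\Psi(du)\ll\sqrt d\,\min\big(u,1/\log(2+u)\big)^{1/2}.
\end{equation}

For $n>1$, the formula $c_n(m)=\sum_{d\mid(n,m)}d\mu(n/d)$ gives $-F_n(t)=t\sum_{d\mid n}\mu(n/d)\,d\,\psi(t/d)$. The main term of \eqref{reduced} is therefore
\begin{equation}\label{mainterm}
hG\sideset{}{'}\sum_{x,y,z}\nu(x,y,z)\beta(xyz)\phi(x)\,yz\sum_{d\mid yz}\frac{\mu(d)}d\,\Psi\Big(\frac{dh}{yz}\Big).
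\end{equation}
Since $x<2z$ on the support of $\nu$, \eqref{means} shows that
\begin{equation}\label{mass}
\sideset{}{'}\sum_{x,\ yz\sim U}\nu(x,y,z)\beta(xyz)\phi(x)\,yz\sum_{d\mid yz}d^{-1/2}\ll\sqrt{\log2U}.
\end{equation}

Fix a small $\eta>0$. By \eqref{Psi} and \eqref{mass}, the terms of \eqref{mainterm} with $yz>h^{1-\eta}$ contribute $O(h\ell\sqrt\eta+h\sqrt\ell)$. For $yz\le h^{1-\eta}$ we have, uniformly in $d$,
\[
\Psi\Big(\frac{dh}{yz}\Big)=\frac K{\sqrt{\log(h/yz)}}+o\big(\sqrt{d/\ell}\big).
\]
By \eqref{mass}, these terms give
\begin{equation}\label{last}
hKG\sideset{}{'}\sum_{x,\ yz\le h^{1-\eta}}\frac{\nu(x,y,z)\beta(xyz)\phi(xyz)}{\sqrt{\log(h/yz)}}+o(h\ell).
\end{equation}

Consider the series $G\sum'\beta(xyz)\phi(xyz)x^{-s_1}y^{-s_2}z^{-s_3}$. At $\mathbf s=0$, its Euler factor is $(1+1/p)^3$ for $p\equiv3\pmod4$, and $4$ for $p=2$. By \eqref{euler}, the series is asymptotic to $4(K\sqrt\pi)^{-3}(s_1s_2s_3)^{-1/2}$ as the $s_i\to0^+$.

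Place the mass $\ell^{-3/2}G\beta(xyz)\phi(xyz)$ at the point $(\log x,\log y,\log z)/\ell$. By the continuity theorem for Laplace transforms, these measures converge vaguely to $4(\pi K)^{-3}(t_1t_2t_3)^{-1/2}d\mathbf t$. The boundary of our region, and the set where $t_3=\max(t_1,t_2)$, are null for the limit. Hence \eqref{last}, divided by $h\ell$, tends to
\[
\frac{24}{\pi^3K^2}\int_{\substack{0<t_1,t_2<t_3\\ t_2+t_3<1-\eta}}\frac{d\mathbf t}{\sqrt{t_1t_2t_3(1-t_2-t_3)}} .
\]
For $\eta=0$, integrating over $t_1$ and then over $t_3$ turns the integral into
\[
4\int_0^{1/2}\sqrt{\frac{1-2t_2}{t_2}}\,dt_2=\sqrt2\,\pi .
\]
Letting $\eta\to0$ proves Proposition \ref{triple}. \qed

\subsection{Completing the proof}
We now know that $R_2(h)\sim-Vh$ and $R_3(h)\sim\frac3{\sqrt2}V^2h$. The number of partitions in Theorem \ref{main} is $(2m-1)!!$ for $k=2m$, and $\frac m3(2m+1)!!$ for $k=2m+1$. This gives the two asymptotic formulas and the upper bound in Theorem \ref{asymp}.

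For the lower bound, let $k\ge4$ be even. By \eqref{savings}, a partition other than a pairing saves at least $h^{15/14}$, unless it consists of pairs together with either one block of size $4$ or two blocks of size $3$. Counting these partitions, with $(-1)!!=1$, we get
\[
R_k-(k-1)!!\,R_2^{k/2}=\binom k4(k-5)!!\,R_2^{k/2-2}\Big(\kappa([4])+\frac{k-4}3\,\frac{R_3^2}{R_2}\Big)+O\big(h^{k/2-15/14+\varepsilon}\big).
\]
Since $|R_3^2/R_2|\asymp h\ell^{3/2}$, the expression in brackets cannot be $o(h\ell^{3/2})$ for two different values of $k$. This completes the proof of Theorem \ref{asymp}. \qed

\end{document}
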